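\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\e{\mathbf e}

\begin{document}

\begin{center}
{\large\bf UNIQUENESS THEOREMS FOR MEROMORPHIC\\[4pt] MAPPINGS WITH $n+O(1)$ HYPERPLANES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $f,g:\C^m\to\C P^n$ be linearly nondegenerate meromorphic mappings which share $q$ hyperplanes in general position in the sense of Smiley, multiplicities being ignored. It is known that $q\ge 2n+3$ forces $f\equiv g$. We prove that if $f$ is algebraically nondegenerate, then $q\ge n+c$ suffices, where $c$ is an absolute constant. This is optimal up to the value of $c$. If $f$ is only linearly nondegenerate, $n+c$ hyperplanes still leave only finitely many possibilities for $g$. However, in that case we show that uniqueness can fail with $q>15n/14$, for infinitely many $n$.
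\end{abstract}

\section{Introduction}

By a theorem of R. Nevanlinna \cite{Ne}, a nonconstant meromorphic function on $\C$ is determined by the preimages of five values. In 1975, H. Fujimoto \cite{F1} obtained an analogue for mappings into $\C P^n$, using $3n+2$ hyperplanes and counting multiplicities. Without multiplicities, the problem takes the following form. We say that two meromorphic mappings $f,g$ of $\C^m$ into $\C P^n$ \emph{share} the hyperplanes $H_1,\dots,H_q$, always supposed to be in general position, if

a)\quad $f^{-1}(H_j)=g^{-1}(H_j)$ as sets, for every $j$,

b)\quad $\dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\le m-2$ whenever $i\ne j$,

c)\quad $f$ and $g$ agree on $\bigcup_j f^{-1}(H_j)$.

\noindent How many shared hyperplanes force $f\equiv g$? For linearly nondegenerate mappings, L. Smiley \cite{Sm} proved in 1983 that $3n+2$ suffice, and Thai and Quang \cite{TQ} reached $3n+1$ for $n\ge2$. Dethloff and Tan \cite{DT} were the first to lower the coefficient of $n$, obtaining $[11n/4]$ for large $n$. They also showed that $2n+3$ suffice if multiplicities agree up to order $n$. In 2009, Chen and Yan \cite{CY} removed the last assumption.

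\begin{theorem}[Chen--Yan]
Two linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$ which share $2n+3$ hyperplanes are equal.
\end{theorem}

\noindent With $2n+2$ hyperplanes, Quang \cite{Q} obtained a finiteness theorem. To our knowledge, no published uniqueness or finiteness theorem under a), b), c) has a coefficient of $n$ smaller than $2$, even for algebraically nondegenerate curves. In contrast, $n+4$ hyperplanes suffice for mappings of rank $n$ (Drouilhet \cite{Dr}). The reason is that the Second Main Theorem holds with truncation level $1$ for such mappings, whereas Cartan's theorem has truncation level $n$.

In this paper we reach $n+O(1)$ hyperplanes without any condition on the rank. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $f\not\equiv g$ be linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$ which share $H_1,\dots,H_q$, where $q\ge n+c$. Then

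$1)$\quad $f$ and $g$ are both algebraically degenerate;

$2)$\quad $\nu_{(f,H_j)}=\nu_{(g,H_j)}$ for all but at most $c-2$ indices $j$.
\end{theorem}

\noindent Assertion 1) is a uniqueness theorem.

\begin{corollary}\label{uni}
Let $f,g$ be linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$ which share $q\ge n+c$ hyperplanes. If one of them is algebraically nondegenerate, then $f\equiv g$.
\end{corollary}

\noindent Fujimoto \cite{F2} proved that only finitely many linearly nondegenerate mappings have prescribed pull-back divisors for $n+2$ hyperplanes in general position. Hence assertion 2) gives:

\begin{corollary}\label{fin}
Let $f$ be a linearly nondegenerate meromorphic mapping of $\C^m$ into $\C P^n$ and let $q\ge n+c$. Then only finitely many linearly nondegenerate mappings share given hyperplanes $H_1,\dots,H_q$ with $f$.
\end{corollary}

\noindent One might expect linear nondegeneracy to be enough in Corollary \ref{uni}. This is false, even with $n+o(n)$ hyperplanes.

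\begin{theorem}\label{ex}
Let $4s+1$ be a prime and let $n=14s+1$. Then there are two distinct linearly nondegenerate holomorphic curves $f,g:\C\to\C P^n$ which share $q=15s+2>15n/14$ hyperplanes, with the same multiplicities.
\end{theorem}

\noindent{\bf Remark.} a) There are infinitely many algebraically nondegenerate curves omitting the $n+1$ coordinate hyperplanes. So Corollaries \ref{uni} and \ref{fin} are optimal up to the value of $c$. We have not computed the constant given by our proof.

\noindent b) By Theorem \ref{ex}, the best coefficient of $n$ in Theorem 1 is at least $15/14$. We do not determine it.

\medskip
We close with a few words on the method. The quotients of the functions $(g,H_j)/(f,H_j)$ take the value $1$ at most of the shared points. Their common $1$-points are usually bounded by the First Main Theorem. We bound them instead in terms of the number of distinct zeros and poles (Theorem \ref{gcd}). The closest earlier estimates are those of Noguchi, Winkelmann and Yamanoi \cite{NWY}, for functions without zeros and poles, and of Corvaja and Zannier \cite{CZ}, over function fields. The latter corresponds to Theorem \ref{gcd}, 1) for two functions and with $\varepsilon^{-2}$ in place of $\varepsilon^{-2/3}$. To overcome the truncation level $n$ we need a factor $\varepsilon^{-\alpha}$ with $\alpha<1$.

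To get it, we view the common $1$-points as lattice points on the curve of logarithms, and use the determinant method (see Bombieri and Pila \cite{BP}) on pieces provided by Ahlfors' theory. This method fails where the curve is very close to a rational hyperplane. We construct one almost subharmonic function whose Riesz mass controls all these degenerate pieces together.

\section{Preliminaries}

We use the notation of \cite{DT}. Thus $(f,H)$ is a linear form defining $H$ evaluated on a reduced representation of $f$, $\nu_\varphi$ is the zero divisor of $\varphi$, $N^{[k]}_\varphi(r)$ is its counting function truncated at level $k$, and $T_f(r)$ is the characteristic function. Theorem \ref{main} will be reduced to $m=1$, so we work on $\C$.

Put $D(t)=\{|z|<t\}$ and $\e(w)=\exp(2\pi\sqrt{-1}\,w)$. For a measure $\mu$ put $N(r,\mu)=\int_1^r\mu(D(t))\,dt/t$. For a discrete set $E$ let $[E]$ be its counting measure, and put $N^{[1]}(r,E)=N(r,[E])$. The Riesz measure of a subharmonic function $v$ is $\mu_v=\Delta v/2\pi$. Estimates for $r\to\infty$ are understood to hold outside a set of finite measure with respect to $dr/(r\log r)$ on $(2,\infty)$.

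\medskip
\noindent{\bf Second Main Theorem.} {\it If $f:\C\to\C P^n$ is linearly nondegenerate and $H_1,\dots,H_q$ are in general position, then}
$$(q-n-1)T_f(r)\le\sum_{j=1}^qN^{[n]}_{(f,H_j)}(r)+o(T_f(r))+O(\log r).$$

Let $\varphi$ be a nonconstant meromorphic function. Let $A(t)$ be the normalized spherical area of $\varphi|_{D(t)}$ and $L(t)$ the spherical length of $\varphi|_{\partial D(t)}$. An \emph{island} in $D(t)$ over a domain $\Omega$ is a component of $\varphi^{-1}(\Omega)$ which is relatively compact in $D(t)$. It is \emph{simple} if $\varphi$ maps it bijectively onto $\Omega$.

\medskip
\noindent{\bf Ahlfors' Theorems} (\cite[Chapter 5]{Ha}){\bf .} {\it Given three Jordan domains on the sphere with piecewise analytic boundaries and disjoint closures, there is a constant $\kappa$ such that the islands in $D(t)$ over each of them have total multiplicity at most $A(t)+\kappa L(t)$, and the number of islands over the three together is at least $A(t)-\kappa L(t)$.}

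\medskip
Take for two of the domains small discs about $0$ and $\infty$, and let $n_0(t)$ be the number of distinct zeros and poles of $\varphi$ in $D(t)$. For such a domain $\Omega$ with $\overline\Omega\subset\C^*$ we obtain
\begin{equation}\label{isl}
\sharp\{\text{simple islands in $D(t)$ over }\Omega\}\ge A(t)-2n_0(t)-3\kappa L(t).
\end{equation}
Put $T^\circ(r)=\int_1^rA(t)\,dt/t=T_\varphi(r)+O(1)$. On the set where $A(r)\log r>T^\circ(r)^{3/2}$ we have $dr/(r\log r)\le (T^\circ)^{-3/2}dT^\circ$, so this set is exceptional. Since $L(t)^2=O(tA'(t))$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{len}
\int_1^rL(t)\frac{dt}t=O\big((A(r)\log r)^{1/2}\big)=o(T_\varphi(r)).
\end{equation}

\begin{lemma}\label{std}
Let $0<a<b$. The following hold with $C$ depending only on $a/b$.

$1)$ If $Y$ is holomorphic in $D(b)$ and takes at most $K$ distinct integer values, $K\ge1$, then $|Y-Y(0)|\le C(K+|\mathrm{Im}\,Y(0)|)$ on $D(a)$.

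$2)$ If $v\le K$ is subharmonic in $D(b)$, then $v\le K-C^{-1}\mu_v(\overline{D(a)})$ on $\overline{D(a)}$.

$3)$ If $v$ is subharmonic in $D(b)$, $|v-\tilde v|\le K$, and $\Delta\tilde v/2\pi\le\mu$ for a positive measure $\mu$, then $\mu_v(\overline{D(a)})\le\mu(D(b))+CK$.
\end{lemma}

\noindent{\bf Proof.} 1) Put $K'=K+1+|\mathrm{Im}\,Y(0)|$. Then $Y$ omits an integer $\alpha\in\mathrm{Re}\,Y(0)+[K',2K']$ and an integer $\beta\in\mathrm{Re}\,Y(0)+[3K',4K']$. Apply Schottky's theorem to $(Y-\alpha)/(\beta-\alpha)$. 2) Use the Riesz decomposition and a positive lower bound for the Green function of $D(b)$ on $\overline{D(a)}\times\overline{D(a)}$. 3) Integrate against a smooth cut-off function.\hfill$\Box$

\medskip
The next lemma is a complex substitute for Rolle's theorem. It requires no bound on $G$.

\begin{lemma}\label{rolle}
Let $G\not\equiv0$ be holomorphic in $D(b)$, let $0<a<b$, and put $v=\log\|(G,G',\dots,G^{(l)})\|$. Then $G$ has at most $C(1+\mu_v(D(b)))$ zeros in $\overline{D(a)}$, where $C$ depends only on $l$ and $a/b$.
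\end{lemma}

\noindent{\bf Proof.} By induction on $l$ and Lemma \ref{std}, 3), it suffices to show the following for $b=1$. If $w\not\equiv0$ is a holomorphic vector function, and
$$M=\mu_{\log\|w\|}(\overline{D(a)}),\qquad \mu=\mu_{\log\|(w,w')\|},\qquad K=\mu(D(1))<\infty,$$
then $M\le C(1+K)$.

Put $U(z)=\int_{D(1)}\log|z-\zeta|\,d\mu(\zeta)$. There is a holomorphic function $E$ without zeros such that $F_0=Ew$ and $F_1=Ew'$ satisfy $\log\|(F_0,F_1)\|=U$. Hence $\|(F_0,F_1)\|\le2^K$. The mean of $U$ over $|z|=a$ is at least $K\log a$.

Fix $a<a'<a''<1$. On $D(a'')$ the functions $F_0$ and $F_2:=F_0'-F_1=E'w$ are bounded by $C2^K$. Both are holomorphic scalar multiples of $w$. So by Lemma \ref{std}, 2) they are bounded by $C2^Ke^{-M/C}$ on $D(a')$. By Cauchy's estimate, a bound of the same form holds for $F_1=F_0'-F_2$ on $\overline{D(a)}$. Thus $a^K\le C2^Ke^{-M/C}$, which gives the assertion.\hfill$\Box$

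\section{An estimate for common $1$-points}

Let $\varphi_1,\dots,\varphi_k$ be nonconstant meromorphic functions on $\C$, and write locally $\varphi_i=\e(y_i)$. The derivatives $y_i'$ are meromorphic on $\C$. Put
$$Z=\{\varphi_1=\dots=\varphi_k=1\},\qquad \cT=\sum_iT_{\varphi_i}(r),\qquad \cN=\sum_i\big(N^{[1]}_{\varphi_i}(r)+N^{[1]}_{1/\varphi_i}(r)\big).$$
We write $S$ for any term $o(\cT)+O(\log r)$. It may depend on all the data, while the constants $C$ depend only on $k$.

\begin{theorem}\label{gcd}
There are absolute constants $\varepsilon_0,C_0>0$ such that the following hold.

$1)$ If $k=11$ and $y_1',\dots,y_{11}'$ are linearly independent over $\C$, then for $0<\varepsilon\le\varepsilon_0$
$$N^{[1]}(r,Z)\le\varepsilon^{-2/3}\cN+\varepsilon\cT+S.$$

$2)$ If $k=2$, if $y_1',y_2'$ are linearly independent over $\mathbb Q$, if $\varphi_1$ has no zeros or poles, and if $\varphi_1=1$ at all zeros and poles of $\varphi_2$, then for every $\varepsilon>0$
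$$N^{[1]}(r,Z)\le C_0\,\cN+\varepsilon\cT+S.$$
\end{theorem}

Throughout this section we assume the hypotheses of 1) or of 2). The proof needs four lemmas.

Let $\partial=(1/y_1')\,d/dz$. For $1\le p<k$ the Wronskian $W_p=\det(\partial^jy_i)_{1\le i,j\le p}$ is not identically zero, and $W_1=1$. Let $X$ be the complement of the zeros and poles of the $\varphi_i$, of $y_1'$ and of $W_1,\dots,W_{k-1}$. For $1\le p<k$ define $\Phi=\Phi^p=(\Phi_1,\dots,\Phi_p)$ by
\begin{equation}\label{phi}
\partial^jy_{p+1}=\sum_{i=1}^p\Phi_i\,\partial^jy_i\qquad(1\le j\le p).
\end{equation}
Then $\Phi$ and $\partial\Phi$ are meromorphic on $\C$ and holomorphic on $X$, and $\Phi$ is not a constant rational vector. By the lemma on the logarithmic derivative,
\begin{equation}\label{small}
N^{[1]}(r,\C\setminus X)+\sum_iT_{\partial\Phi_i}(r)\le C\cN+S.
\end{equation}

Let $R$ be a power of $2$, large in terms of $k$, and put $B=R^{2k}$, $\eta=B^{-2}/4$. Fix $p$, and let $\Gamma$ be the set of vectors $v/b$ with $v\in\Z^p$, $b\in\Z$, $|v_i|\le B$, $1\le b\le B$. The open balls of radius $2\eta$ about the points of $\Gamma$ are disjoint. For $\theta\in\Gamma$ with least common denominator $b$, the function $\varphi_\theta=\varphi_{p+1}^b\prod_{i\le p}\varphi_i^{-b\theta_i}$ is nonconstant. Fix a smooth nondecreasing function $\lambda$ on $(0,\infty)$ with $\lambda(x)=\log x$ for $x\le1/2$ and $\lambda(x)=0$ for $x\ge1$, and put $\lambda(0)=-\infty$. On $X$ define
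$$\psi=B^{-1}\sum_{i=1}^k\big|\log|\varphi_i|\big|,\qquad \sigma=e^{-\psi}\|(y_1',\dots,y_k')\|,\qquad u=\max\{u_0,u_1,u_2\},$$
where
\begin{align*}
u_0&=\log\frac{|\varphi_\theta-1|}{\sqrt{2(1+|\varphi_\theta|^2)}}\ \text{ if }\|\Phi-\theta\|<2\eta\text{ for some }\theta\in\Gamma,\qquad u_0=-\infty\text{ otherwise},\\
u_1&=\lambda\big(\mathrm{dist}(\Phi,\Gamma)/\eta\big)+\psi,\\
u_2&=\log\|\partial\Phi\|+2\psi+3\log B.
\end{align*}
We identify $\sigma^2$ with the measure having this density.

\begin{lemma}\label{meas}
There is a constant $C_1$, depending only on $k$, such that $\mu_p:=\Delta u/2\pi+C_1B^{-2}\sigma^2$ is a positive measure on $X$. Its extension by zero satisfies
$$N(r,\mu_p)\le C\cN+CB^{-1}\cT+S.$$
\end{lemma}

\noindent{\bf Proof.} On $X$ the functions $\psi$ and $u_2$ are subharmonic (or $u_2\equiv-\infty$), and
$$\Delta u_0\ge-|\varphi_\theta'/\varphi_\theta|^2\ \text{ on }\{\|\Phi-\theta\|<2\eta\},\qquad \Delta u_1\ge-CB^4\|\Phi'\|^2.$$
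Note that $u_0\le0$. At a point where $\|\Phi-\theta\|<2\eta$ and $u_0\ge u_1$, we therefore have $\|\Phi-\theta\|\le4\eta e^{-\psi}$. By (\ref{phi}) with $j=1$, at such a point
$$|\varphi_\theta'/\varphi_\theta|=2\pi b\,\Big|\sum_i(\Phi_i-\theta_i)y_i'\Big|\le2\pi B^{-1}\sigma.$$
At a point where $u_1\ge u_2$ we have $\|\Phi'\|\le B^{-3}\sigma$.

Where $\mathrm{dist}(\Phi,\Gamma)>\eta$ we have $u_0\le u_1$, so $u_0$ can be omitted there, and its discontinuities play no role. Hence, near any $z_0\in X$, $u$ is the maximum of those $u_j$ which equal $u$ at $z_0$. Since $\sigma(z_0)>0$, the bounds above and continuity show that each of these satisfies $\Delta u_j/2\pi\ge-C_1B^{-2}\sigma^2$ near $z_0$. So does their maximum. Thus $\mu_p\ge0$.

Next, we have
\begin{equation}\label{upper}
u\le\log^+\|\partial\Phi\|+2\psi+3\log B.
\end{equation}
For $z_0\notin X$ let $\omega(z_0)$ be the pole order of $\partial\Phi$ at $z_0$ plus $2B^{-1}\sum_i|\mathrm{ord}_{z_0}\varphi_i|$. Near $z_0$ the function $u+\omega(z_0)\log|z-z_0|$ is bounded above, and $\sigma^2=O(|z-z_0|^{-2+2/B})$ has a bounded potential. By the removable singularity theorem for subharmonic functions, on all of $\C$
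$$\mu_p\le\Delta u/2\pi+C_1B^{-2}\sigma^2+\sum_{z_0\notin X}\omega(z_0)\,[\{z_0\}].$$
Jensen's formula, (\ref{small}) and (\ref{upper}) now give
$$N(r,\mu_p)\le C\cN+CB^{-1}\cT+C_1B^{-2}N(r,\sigma^2)+S.$$
Finally, by a change of variables and the First Main Theorem,
$$N(r,\sigma^2)\le\sum_i\int_{\C^*}N_{\varphi_i-a}(r)\,\frac{e^{-2|\log|a||/B}}{4\pi^2|a|^2}\,d\,\mathrm{area}(a)\le CB\cT+O(1).$$
This proves the lemma.\hfill$\Box$

\medskip
Put $\mu=\sum_{p<k}\mu_p+R^{-1/2}\sum_i[\varphi_i^{-1}(1)]$. Then
\begin{equation}\label{mu}
N(r,\mu)\le C\cN+CR^{-1/2}\cT+S.
\end{equation}
A \emph{chart of radius} $\rho\in[1,R]$ is a holomorphic map $\gamma:D(\rho)\to\C$ with $\gamma(0)\in Z$ and $\varphi_1(\gamma(w))=\e(w)$. It is locally injective, but need not be injective. For a positive measure $\nu$, let $\nu\langle\gamma\rangle$ be the total mass of its pull-back by $\gamma$. Put
$$M(\gamma)=\sharp\{a\in\Z:\ |a|\le\rho/4,\ \gamma(a)\in Z\}.$$
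In the next two proofs we may assume that
\begin{equation}\label{mod}
\text{each }\varphi_i\circ\gamma\text{ has at most }R^{3/2}\text{ distinct $1$-points},
\end{equation}
since otherwise $M(\gamma)\le R\le\mu\langle\gamma\rangle$.

\begin{lemma}\label{loc}
Let $\delta=\frac{3k-1}{k(k+1)}$. Every chart with image in $X$ satisfies
$$M(\gamma)\le C\big(R^\delta\log R+\mu\langle\gamma\rangle\big).$$
\end{lemma}

\noindent{\bf Proof.} We regard all functions as functions of $\tau\in D(1)$ through $z=\gamma(\rho\tau)$. Derivatives and Wronskians are now taken with respect to $\tau$. Since $d/d\tau=\rho\,\partial$, this preserves (\ref{phi}). Choose the branches of the $y_i$ which vanish at $0$. Then $y_1=\rho\tau$, and $|y_i|\le CR^{3/2}$ on $D(0.9)$ by (\ref{mod}) and Lemma \ref{std}, 1). Let $P\subset[-1/4,1/4]$ be the set of the $M(\gamma)$ points $a/\rho$ to be counted. We have $0\in P$, and $y=(y_1,\dots,y_k)$ maps $P$ into $\Z^k$. We may assume $\sharp P\ge2$.

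\smallskip
\emph{Case 1: $y(P)$ spans $\C^k$.} Let $\tau_0,\dots,\tau_k\in P$ lie in an interval of length $\ell$. The integer $\det(1,y(\tau_j))_{0\le j\le k}$ is a Vandermonde determinant times a determinant of divided differences. So its modulus is at most
$$C\ell^{k(k+1)/2}R^{1+3(k-1)/2},$$
which is less than $1$ for $\ell=R^{-\delta}/C'$ with $C'$ large. By Cramer's rule, the points of $P$ in such an interval are zeros of a function $G=v_0+\sum v_iy_i$, where the $v_i$ are integers, not all zero, with $|v_i|\le R^C$. At some point of $P$ the value of $G$ is a nonzero integer, and $|G|\le R^C$ on $D(0.9)$. By Lemma \ref{std}, 2), $G$ has at most $C\log R$ zeros in $\overline{D(1/4)}$. Hence $\sharp P\le CR^\delta\log R$.

\smallskip
\emph{Case 2: $y(P)$ does not span $\C^k$.} Let $p$ be maximal such that $(y_1,\dots,y_p)(P)$ spans $\C^p$, so that $1\le p<k$. By Cramer's rule there is $\theta\in\Gamma$ such that
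$$G=b\Big(y_{p+1}-\sum_{i\le p}\theta_iy_i\Big)$$
vanishes on $P$, where $b$ is the least common denominator of $\theta$. We have $\varphi_\theta=\e(G)$, $G\not\equiv0$, and $|G|\le R^C$ on $D(0.9)$.

We claim that
\begin{equation}\label{wr}
|W_l|\ge R^{-C}\ \text{ on }D(0.7)\qquad(1\le l\le p).
\end{equation}
This is clear for $l=1$. Assume it for some $l<p$, and put $\Psi=\Phi^l$. Differentiating (\ref{phi}), we see that $\sum_i\Psi_i'y_i^{(j)}$ equals $0$ for $1\le j<l$ and equals $W_{l+1}/W_l$ for $j=l$. Hence $\|\Psi'\|\le R^C\xi$ on $\overline{D(1/4)}$, where $\xi$ is the maximum of $|W_{l+1}|$ on this disc. The function $y_{l+1}-\sum_i\Psi_i(0)y_i$ vanishes at $0$ and has derivative $\sum_i(\Psi_i-\Psi_i(0))y_i'$, so it is bounded by $R^C\xi$ there. Consequently every determinant $\det(y_i(\tau_j))_{1\le i,j\le l+1}$ with $\tau_j\in P$ is bounded by $R^C\xi$. One of them is a nonzero integer, so $\xi\ge R^{-C}$. On $D(0.8)$ the function $W_{l+1}$ has no zeros and is bounded by $R^C$. Harnack's inequality now gives (\ref{wr}) for $l+1$.

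With $\Phi=\Phi^p$ we have, for $1\le j\le p$,
$$G^{(j)}=b\sum_i(\Phi_i-\theta_i)y_i^{(j)},\qquad G^{(j+1)}=b\sum_i(\Phi_i-\theta_i)y_i^{(j+1)}+b\sum_i\Phi_i'y_i^{(j)}.$$
By (\ref{wr}) it follows that on $D(0.7)$
\begin{equation}\label{cmp}
\log\|(\Phi-\theta,\Phi')\|=\log\|(G',\dots,G^{(p+1)})\|+O(\log R).
\end{equation}
We may assume $\sharp P\ge C_2\log R$, with $C_2$ as large as we please in terms of $k$. Then Lemma \ref{std}, 2), Cauchy's estimates and (\ref{cmp}) show that $|G|<1/10$ and $\|\Phi-\theta\|<\eta/2$ on $D(0.7)$. Also $\psi\le1$ there. So, up to $O(\log R)$, the functions $u_0,u_1,u_2$ equal $\log|G|$, $\log\|\Phi-\theta\|$, $\log\|\Phi'\|$ respectively. Therefore
$$u=\log\|(G,G',\dots,G^{(p+1)})\|+O(\log R)\quad\text{on }D(0.7).$$
Since $\Delta u/2\pi\le\mu_p$ on $X$, Lemma \ref{rolle} and Lemma \ref{std}, 3) give $\sharp P\le C(\log R+\mu_p\langle\gamma\rangle)$.\hfill$\Box$

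\begin{lemma}\label{pole}
Assume the hypotheses of Theorem \ref{gcd}, $2)$. Let $\gamma$ be a chart of radius $\rho$, let $\Pi\subset\Z$ be the set of zeros and poles of $F=\varphi_2\circ\gamma$, and let $1\le\rho'\le\rho/100$. If at least half of the integers in $[-\rho/4,\rho/4]$ are within distance $\rho'$ of $\Pi$, then
$$M(\gamma)\le C\big(\sharp\Pi+\rho'\log R+\mu\langle\gamma\rangle\big).$$
\end{lemma}

\noindent{\bf Proof.} Choose $\rho_*\in\Z+\frac12$ with $\rho/2\le\rho_*\le\rho/2+1$. Consider a disc contained in $D(\rho)\setminus\Pi$. By (\ref{mod}) and Lemma \ref{std}, 1), the function $R^{3/2}+|\log|F||$ is bounded on the concentric disc of half the radius by $C$ times its value at the center. Starting with $D(1)$, and moving along the imaginary axis and then along the circle $|w|=\rho_*$, we reach any point of this circle by a chain of $O(\log R)$ such discs of radii at least $1/2$, each center lying in the preceding half-size disc. Since $F(0)=1$, Lemma \ref{std}, 1) and Cauchy's estimate on the last disc give $|F'/F|\le R^C$ on $|w|=\rho_*$.

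The function
$$\Theta(w)=\Big(\frac{F'}F(w)+\overline{\frac{F'}F(\bar w)}\Big)\prod_{a\in\Pi}\frac{w-a}{2\rho}$$
is holomorphic, so $|\Theta|\le R^C$ on $D(\rho/2)$. On the real axis its first factor is the derivative of $\log|F|^2$. By Rolle's theorem, $\Theta$ has at least $M(\gamma)-1-\sharp\Pi$ zeros in $[-\rho/4,\rho/4]$. By Lemma \ref{std}, 2),
\begin{equation}\label{th}
\log|\Theta|\le C\log R-C^{-1}\big(M(\gamma)-1-\sharp\Pi\big)\quad\text{on }D(\rho/3).
\end{equation}
On the other hand, the first factor has a nonzero integer residue at every $a_0\in\Pi$. Hence $\log|\Theta(a_0)|\ge-U(a_0)$, where
$$U(x)=\sum_{a\in\Pi}\log\frac{2\rho}{\max\{1,|x-a|\}}.$$
On the integers of $[-\rho/4,\rho/4]$ the function $U$ is nonnegative and has mean at most $C\sharp\Pi$. So one of these integers $x$ satisfies $U(x)\le C\sharp\Pi$ and is within distance $\rho'$ of some $a_0\in\Pi$. Since $\Pi$ is a set of integers, $U$ changes by at most $C\log R$ between consecutive integers. Thus $U(a_0)\le C(\sharp\Pi+\rho'\log R)$. As $|a_0|<\rho/3$, the lemma follows from (\ref{th}).\hfill$\Box$

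\medskip
We now construct charts. Put $\Sigma=\C\setminus X$ in the situation of 1), and $\Sigma=\varnothing$ in that of 2). Let $Q=\{|\mathrm{Re}\,w|<1/3,\ |\mathrm{Im}\,w|<R\}$. Fix $t>1$, and call the points of
$$\Lambda=\{z\in D(t):\varphi_1(z)^4=1\}$$
\emph{nodes}. A node $z$ is \emph{good} if it lies in a simple island $I(z)$ of $\varphi_1$ in $D(t)$ over $\varphi_1(z)\e(Q)$, and $I(z)\cap\Sigma=\varnothing$. Otherwise it is \emph{bad}. Let $\beta(t)$ be the number of bad nodes. Applying (\ref{isl}) to the four domains $a\,\e(Q)$, $a^4=1$, and using (\ref{len}), (\ref{small}) and the First Main Theorem, we get
\begin{equation}\label{bad}
\int_1^r\beta(t)\frac{dt}t\le\begin{cases}C\cN+S&\text{in 1)},\\ S&\text{in 2)},\end{cases}
\qquad\qquad\int_1^r\sharp\Lambda\,\frac{dt}t\le4\cT+O(1).
\end{equation}

For a good node $z$ let $\gamma_z:Q\to I(z)$ be defined by $\varphi_1(\gamma_z(w))=\varphi_1(z)\e(w)$. Its neighbors $z^\pm=\gamma_z(\pm1/4)$ are nodes. Distinct islands over the same domain are disjoint, so the maps $z\mapsto z^+$ and $z\mapsto z^-$ are injective. If $z^\pm$ is good, then $\gamma_{z^\pm}(w)=\gamma_z(w\pm1/4)$ wherever both sides are defined. Thus the good nodes are arranged in cycles and in at most $\beta(t)$ paths, each path having a bad neighbor at both ends.

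Let $l(z)\le\infty$ be the least number of steps from a good node $z$ to a bad node, and put $\rho(z)=\min\{R,l(z)/4\}$. By gluing, $\gamma_z$ extends holomorphically to $D(\rho(z))$, with values outside $\Sigma$. For $z\in Z$ and $1\le\rho\le\rho(z)$, its restriction $\gamma_{z,\rho}$ to $D(\rho)$ is a chart.

\begin{lemma}\label{cov}
Let $\rho\ge1$, let $E\subset Z$ be a set of good nodes with $\rho(z)\ge\rho$, and let $\nu$ be a positive measure such that $M(\gamma_{z,\rho})\le\nu\langle\gamma_{z,\rho}\rangle$ for all $z\in E$. Then $\sharp E\le32\,\nu(D(t))$.
\end{lemma}

\noindent{\bf Proof.} The rectangles $Q+j/4$, $j\in\Z$, $|j|<4\rho$, cover $D(\rho)$. Hence
$$\sharp E\le\sum_{z\in E}\ \sum_{|j|<4\rho}\frac{\nu\big(I(\gamma_z(j/4))\big)}{M(\gamma_{z,\rho})}.$$
Fix a good node $x$, and consider the pairs $(z,j)$ with $\gamma_z(j/4)=x$. Here $j$ determines $z$, and all the $j$ are congruent modulo $4$. Divide $(-4\rho,4\rho)$ into eight intervals of length $\rho$. If one of them contains $K$ of the $j$, then $M(\gamma_{z,\rho})\ge K$ for each corresponding $z$. So the total coefficient of $\nu(I(x))$ is at most $8$. Finally, no point lies in more than four of the islands $I(x)$.\hfill$\Box$

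\medskip
\noindent{\bf Proof of Theorem \ref{gcd}.} 1) For $\rho=1,2,4,\dots,R$, let $E_\rho$ be the set of good nodes $z\in Z$ with $\rho\le\rho(z)<2\rho$. These sets contain all but at most $7\beta(t)$ points of $Z\cap D(t)$. Let $\Lambda_\rho$ consist of the nodes $\gamma_z(j/4)$ with $z\in E_\rho$, $|j|<4\rho$. Then $[\Lambda_\rho]\langle\gamma_{z,\rho}\rangle\ge\rho$ for $z\in E_\rho$. So Lemmas \ref{loc} and \ref{cov} give
$$\sharp E_\rho\le C\rho^{-1}R^\delta(\log R)\,\sharp\Lambda_\rho+C\mu(D(t)).$$
For $\rho<R$, every node of $\Lambda_\rho$ is fewer than $12\rho$ steps from an end of its path, so $\sharp\Lambda_\rho\le24\rho\beta(t)$. For $\rho=R$ we use $\Lambda_R\subset\Lambda$. We sum over $\rho$ and integrate, using (\ref{mu}) and (\ref{bad}). Since $\delta=8/33<1/4$, for large $R$ we obtain
$$N^{[1]}(r,Z)\le CR^\delta(\log R)^2\cN+CR^{-1/2}(\log R)\cT+S\le R^{1/4}\cN+R^{-2/5}\cT+S.$$
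It remains to choose $\varepsilon^{-5/2}\le R<2\varepsilon^{-5/2}$.

\smallskip
2) Let $\Pi_0$ be the set of zeros and poles of $\varphi_2$. For a good node $x$ put
$$d(x)=\inf\{|w|:\ w\in\tfrac14\Z,\ |w|<\rho(x),\ \gamma_x(w)\in\Pi_0\}\in[0,\infty].$$
Fix a positive integer $K$, take $R$ large in terms of $K$, and put $\rho_j=R^{9/10+j/(20K)}$ for $0\le j\le K$. There is $j<K$, depending on $t$, such that the set $\Lambda'$ of good nodes with $\rho_j<d(x)\le\rho_{j+1}$ has at most $\sharp\Lambda/K$ elements. Put $\rho'=\rho_j$ and $\rho=\rho_{j+1}$.

All but at most $9R\beta(t)$ points $z\in Z\cap D(t)$ are good nodes with $\rho(z)=R$. Consider such a point. If $d(z)\ge\rho/2$, the chart $\gamma=\gamma_{z,\rho/2}$ has image in $X$. Since now $\delta=5/6$, Lemma \ref{loc} gives
$$M(\gamma)\le CR^{-1/15}(\log R)\,[\Lambda]\langle\gamma\rangle+C\mu\langle\gamma\rangle.$$
If $d(z)<\rho/2$, put $\gamma=\gamma_{z,\rho}$. Every node $\gamma(a)$ with $a\in\Z$, $|a|\le\rho/4$, has $d(\gamma(a))<\rho$. So either $\gamma(a)\in\Lambda'$ for at least half of these $a$, or Lemma \ref{pole} applies. In both cases
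$$M(\gamma)\le C\big([\Lambda']+[\Pi_0]+R^{-1/(20K)}(\log R)[\Lambda]+\mu\big)\langle\gamma\rangle.$$
We apply Lemma \ref{cov} to the two kinds of points and integrate. By (\ref{mu}) and (\ref{bad}),
$$N^{[1]}(r,Z)\le C\cN+C\big(K^{-1}+R^{-1/(20K)}\log R\big)\cT+S,$$
with $C$ independent of $K$ and $R$. Choose first $K$ and then $R$ large.\hfill$\Box$

\section{Proof of Theorem \ref{main}}

We first reduce to $m=1$. Let $E$ be the union of the indeterminacy sets of $f,g$ and of the intersections in b). By interpolation there is a holomorphic map $\alpha:\C\to\C^m$ with dense image. Composing with $\exp$, we may take it periodic. Since $\dim E\le m-2$, the difference set $E-\alpha(\C)$ has measure zero, so after a translation $\alpha$ avoids $E$. The curves $f\circ\alpha$ and $g\circ\alpha$ satisfy the hypotheses and are transcendental. By density, every polynomial identity between their components also holds for $f$ and $g$. We denote these curves again by $f$ and $g$, and put
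$$a_j=(f,H_j),\quad b_j=(g,H_j),\quad h_j=b_j/a_j,\quad Z_j=f^{-1}(H_j),\quad N_j=N^{[1]}(r,Z_j).$$
Let $N=\sum_jN_j$, $T=T_f(r)+T_g(r)$ and $s=q-n-1$. Then $\log r=o(T)$ and $N=O(T)$.

The $Z_j$ are disjoint, and the zeros and poles of $h_j$ lie in $Z_j$. We have $T_{h_i/h_j}(r)\le T+O(1)$, and by c)
\begin{equation}\label{one}
h_i/h_j=1\ \text{ on }Z_l\qquad(l\ne i,j).
\end{equation}
The Second Main Theorem for $q-2\ge n+2$ hyperplanes gives
\begin{equation}\label{smt}
T\le2n\sum_{l\ne i,j}N_l+o(T)\qquad\text{for all }i,j.
\end{equation}
In particular, some $Z_l$ with $l\ne i,j$ is nonempty. So a constant quotient $h_i/h_j$ equals $1$. Since $f\not\equiv g$, at most $n$ of the $h_j$ can coincide.

\medskip
\noindent{\bf Step 1.} {\it If $c$ is large, there are $i,j$ such that $h_i,h_j$ have no zeros or poles and $h_i/h_j$ is nonconstant.}

Suppose not. Let $J$ be the set of $j$ for which $h_j$ has a zero or a pole, and let $\ell=\sharp J$. The $h_j$ with $j\notin J$ all coincide, so $\ell\ge q-n\ge c$. For a given $r$, call $j\in J$ \emph{light} if $N_j\le2N/\ell$. At least $\ell/2$ indices are light. We shall find disjoint nonempty sets $J_1,\dots,J_{11}$, each consisting of at most $C\log\ell$ light indices, and products $\varphi_\nu=\prod_{j\in J_\nu}h_j^{\pm1}$ such that
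\begin{equation}\label{prod}
\varphi_\nu=1\text{ on }Z_l\text{ for }l\notin J_\nu,\qquad T_{\varphi_\nu}(r)\le C\ell(\log\ell)N+o(T).
\end{equation}
Here and below $C$ is absolute.

If $\ell\ge n+2$, quotients of two $h_j$ with light indices will do, by (\ref{one}) and (\ref{smt}).

Let $\ell\le n+1$. Then at least two indices lie outside $J$. Changing the reduced representation of $g$, we may assume $h_j\equiv1$ for $j\notin J$. By (\ref{one}), $h_j=1$ on $Z_l$ for all $l\ne j$. So the first condition in (\ref{prod}) is automatic.

Consider the family of the $2\ell$ functions $a_j,b_j$, $j\in J$. Call two members equivalent if they are the same member or lie in a common minimal linearly dependent subfamily. This is an equivalence relation (Whitney \cite{W}), and every linear relation in the family splits into relations within the classes. In a minimal dependent subfamily with two members, the quotient is constant. One with $e\ge3$ members has no common zero, and defines a linearly nondegenerate curve in $\C P^{e-2}$ together with $e$ hyperplanes in general position. As $e\le2\ell$, the Second Main Theorem shows that
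\begin{equation}\label{cls}
T_{F/G}(r)\le5\ell N+O(\log r)\qquad\text{if $F$ and $G$ are equivalent}.
\end{equation}

Every relation $\sum_j\gamma_jH_j=0$ between the linear forms gives $\sum_{j\in J}\gamma_j(a_j-b_j)=0$. Hence, for a class $\{a_j\}_{j\in A}\cup\{b_j\}_{j\in A'}$,
$$\sum_{j\in A}\gamma_ja_j=\sum_{j\in A'}\gamma_jb_j.$$
By general position, any $s$ of the $\gamma_j$ can be prescribed. No $a_j$ or $b_j$ vanishes identically, so a class with $A\ne A'$ has more than $s$ members. For $s\ge16$ there are thus at most $\ell/8$ such classes.

Form a multigraph whose vertices are the classes, with one edge for each $j\in J$, joining the class of $a_j$ to that of $b_j$. The edges which are not loops meet at most $\ell/8$ vertices. Hence any set of at least $\ell/4$ edges contains a cycle of length at most $C\log\ell$, where loops and double edges count as cycles. Indeed, if there is no loop, deleting successively the vertices of degree at most $2$ leaves a nonempty graph of minimal degree at least $3$, and such a graph has a cycle of logarithmic length. For large $\ell$ we can therefore choose eleven edge-disjoint cycles $J_\nu$ of light edges, of length at most $C\log\ell$. Choose the signs in $\varphi_\nu$ according to an orientation of the cycle. Then $\varphi_\nu$ is a product of $\sharp J_\nu$ quotients of equivalent functions, and (\ref{cls}) gives (\ref{prod}).

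In both cases, each $\varphi_\nu$ has a zero or a pole at which the other ten are finite and nonzero. By residues, their logarithmic derivatives are linearly independent over $\C$. They have $\cN\le C\ell^{-1}(\log\ell)N$, and the counting function of their common $1$-points is at least $N-C\ell^{-1}(\log\ell)N$. Apply Theorem \ref{gcd}, 1) with $\varepsilon=\ell^{-5/4}$. The $\varphi_\nu$ depend on $r$, but there are only finitely many possible choices, so
$$N\le C\big(\ell^{-1}+\ell^{-1/6}+\ell^{-1/4}\big)(\log\ell)N+o(T).$$
If $c$ is a sufficiently large absolute constant, this gives $N=o(T)$, contrary to (\ref{smt}).

\medskip
\noindent{\bf Step 2.} {\it Proof of assertion $2)$.}

Fix $i,j$ as in Step 1, and put $N'=N-N_i-N_j$. Let $K$ be the set of $l$ such that the logarithmic derivative of $h_l/h_j$ is not a rational multiple of that of $h_i/h_j$. Then $i,j\notin K$. For $l\in K$, (\ref{one}) shows that Theorem \ref{gcd}, 2) applies to $\varphi_1=h_i/h_j$, $\varphi_2=h_l/h_j$. It gives
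$$N'-N_l\le C_0N_l+2\varepsilon T+o(T).$$
Summing over $K$, we get $(\sharp K-C_0-1)N'\le2q\varepsilon T+o(T)$. Taking $\varepsilon<1/(4nq)$ and using (\ref{smt}), we conclude that $\sharp K<C_0+2$. We may assume $c\ge C_0+6$, so that $\sharp K\le c-4$.

For $l\notin K$, a positive power of $h_l/h_j$ equals a constant times a power of $h_i/h_j$. This identity also holds for the original mappings on $\C^m$. If moreover $l\ne i,j$, then by a) and b) the functions $h_i,h_j$ are finite and nonzero at a general point of each component of $f^{-1}(H_l)$. So the same holds for $h_l$, that is, $\nu_{(f,H_l)}=\nu_{(g,H_l)}$. This proves 2).

\medskip
\noindent{\bf Step 3.} {\it Proof of assertion $1)$.}

Choose a set $I$ of $n+3$ indices outside $K$. For a suitable root $v$ of $h_i/h_j$, which is a nonconstant entire function without zeros, we have
$$h_l=c_lv^{e_l}h_j\qquad(l\in I),$$
with $c_l\in\C^*$ and $e_l\in\Z$. At most $n$ of the $e_l$ can be equal. Let $V\subset\C^I$ be the image of $\C^{n+1}$ under the forms $(H_l)_{l\in I}$. Its projection to any $n+1$ coordinates is bijective. For $x\in\C^*$ put $V_x=\mathrm{diag}(c_lx^{e_l})^{-1}V$. Then
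\begin{equation}\label{scroll}
(a_l(z))_{l\in I}\in V\cap V_{v(z)}\qquad\text{for all }z.
\end{equation}

Choose $e$ such that the sets $I_+,I_0,I_-$ of indices with $e_l>e$, $e_l=e$, $e_l<e$ satisfy $\sharp I_+\le n<\sharp I_++\sharp I_0$. Take the basis of $V$ dual to $n+1$ coordinates consisting of $I_+$ and a part of $I_0$. After rescaling, the corresponding basis of $V_x$ converges as $x\to0$. It follows that $V_x$ tends to an $(n+1)$-dimensional subspace $V_0$ with
$$\C^{I_+}\subset V_0\subset\C^{I_+\cup I_0}.$$
Since $\sharp I_0\le n$, one of $I_+,I_-$ has at least two elements. If $\sharp I_-\ge2$, two coordinates vanish on $V\cap V_0$. If $\sharp I_+\ge2$, then $V_0$ contains a coordinate plane, and this plane meets $V$ only in $0$. In both cases $\dim(V\cap V_0)\le n-1$.

By semicontinuity, $\dim(V\cap V_x)\le n-1$ for small $x$, and hence for all but finitely many $x\in\C^*$. The union of these subspaces is a constructible cone of dimension at most $n$ in $V\cong\C^{n+1}$. By (\ref{scroll}), $f$ is algebraically degenerate. By symmetry so is $g$. This completes the proof of Theorem \ref{main}.\hfill$\Box$

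\section{Proof of Theorem \ref{ex}}

We use two classical results. By Chebotarev's theorem (see \cite{SL}), if $p$ is prime, all minors of the matrix $(\zeta^\alpha)$, where $\zeta^p=1$ and $0\le\alpha<p$, are nonzero. (Roots of unity of prime order also provide hyperplanes in general position in \cite{HKT}.) By Horn's theorem \cite{Ho}, a finite family of vectors splits into two linearly independent subfamilies if every subfamily has at most twice as many members as its rank.

Let $p=4s+1$, and divide the $p$-th roots of unity other than $1$ into four sets $\Xi_0,\dots,\Xi_3$ of size $s$. Write $(1-x)^{p+s-1}=\sum c_\alpha x^\alpha$, and put $\lambda_\alpha=c_{\alpha+p}/c_\alpha\ne0$ for $0\le\alpha<s$. Let
$$V=\C^p\oplus U_1\oplus U_2\oplus U_3,$$
where $\C^p$ has basis $e_0,\dots,e_{p-1}$ and each $U_l$ is a copy of the space of polynomials in $x$ of degree less than $s$. Then $2\dim V=n+1$. Let $v_1,\dots,v_q$, $q=15s+2$, be the following list of vectors:

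\smallskip
(i) each $e_\alpha$, taken twice;

(ii) in each $U_l$, the $2s$ polynomials $x^\alpha$ $(0\le\alpha<s)$ and $(1-\zeta x)^{s-1}$ $(\zeta\in\Xi_l)$;

(iii) for $\zeta\in\Xi_0$, the vector $w_\zeta=\big(\sum_{\alpha<p}c_\alpha\zeta^\alpha e_\alpha,\ Q_\zeta,Q_\zeta,Q_\zeta\big)$, where $Q_\zeta=\sum_{\alpha<s}c_\alpha\zeta^\alpha x^\alpha$.

\smallskip
\noindent By Chebotarev's theorem, any $s$ of the vectors (ii) in $U_l$ are independent, and so are the $Q_\zeta$.

We claim that a proper subspace $F\subset V$ contains at most $2\dim F$ members of the list. Suppose that $F$ contains $a$ of the $e_\alpha$, $j_l$ of the vectors (ii) in $U_l$, and $j$ of the $w_\zeta$. We must show $2a+j_1+j_2+j_3+j\le2\dim F$. The vectors of types (i) and (ii) in $F$ span a space $F_0$ of dimension $a+\sum_l\min\{j_l,s\}$, and $j_l\le2\min\{j_l,s\}$.

If all $j_l\ge s$, then by Chebotarev's theorem the $w_\zeta$ in $F$ have rank $\min\{j,p-a\}$ modulo $F_0$. This rank equals $j$ because $F\ne V$, and the claim follows. If, say, $j_1<s$, projection to $U_1$ shows that $\dim F\ge\dim F_0+\max\{0,j-j_1\}$. The claim then follows from $2j_1+2\max\{0,j-j_1\}\ge j_1+j$.

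By Horn's theorem, any $n+1$ members of the list split into two bases of $V$. Let $\mathcal P$ be the span of $1$ and $z$. Tensoring one basis with $1$ and the other with $z$ gives a basis of $V\otimes\mathcal P$. Hence, for generic $P_1,\dots,P_q\in\mathcal P$, any $n+1$ of the vectors $v_j\otimes P_j$ are independent. They define hyperplanes $H_j$ in general position in the projective space $\C P^n$ of lines in $(V\otimes\mathcal P)^*$.

Define a linear map $L:\mathcal P\to\C[z]$ by $L(1)=z^3$, $L(z)=z^2+\kappa$. Choose $\kappa$ so that $z^3-\lambda$ and $z^2-\lambda z+\kappa$ are coprime for all $\lambda\in\{0,1,\lambda_0,\dots,\lambda_{s-1}\}$. Define a linear map $\iota:V\otimes\mathcal P\to\C[z,x]$ by
$$\iota(e_\alpha\otimes P)=\begin{cases}(\lambda_\alpha P-LP)\,x^{\alpha+p},&\alpha<s,\\ P\,x^\alpha,&\alpha\ge s,\end{cases}
\qquad
\iota(Q\otimes P)=\begin{cases}(P-LP)\,Q,&Q\in U_1,\\ (LP)\,Q,&Q\in U_2,\\ (LP)\,x^pQ,&Q\in U_3.\end{cases}$$
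Since $L$ is injective, $\mathcal P\cap L\mathcal P=0$ and $\lambda_\alpha\ne0$, comparing coefficients of the powers of $x$ shows that $\iota$ is injective. Using $\zeta^p=1$, we also find
$$\iota(w_\zeta\otimes P)=P\,(1-\zeta x)^{p+s-1}.$$
Thus $\iota(v_j\otimes P_j)=A_j(z)B_j(x)$ for every $j$. Each $A_j$ is a generic member of a pencil without base points, so we may assume that the $A_j$ are nonconstant and pairwise coprime. Each $B_j$ has at most one nonzero root. These roots are $p$-th roots of unity other than $1$, and are different for different $j$.

Now substitute $x=\exp(A_1(z)\cdots A_q(z))$. This function is transcendental over $\C(z)$, so $\iota$ becomes an injective map into the entire functions. Since $x=1$ at the zeros of every $A_j$, the functions $A_jB_j$ have pairwise disjoint zero sets, and $x^p=1$ on all of these sets. So $\iota$ is a reduced representation of a linearly nondegenerate curve $f$ with $(f,H_j)=A_jB_j$, and b) holds.

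Finally, let $\tau$ be the involution of $V$ which exchanges $U_2$ and $U_3$ and is the identity on $\C^p\oplus U_1$. It fixes every $w_\zeta$. Let $g$ be the linearly nondegenerate curve given by $\iota\circ(\tau\otimes\mathrm{id})$. Then
$$\frac{(g,H_j)}{(f,H_j)}=\begin{cases}x^p,&v_j\in U_2,\\ x^{-p},&v_j\in U_3,\\ 1,&\text{otherwise}.\end{cases}$$
These quotients have no zeros or poles, so a) holds with multiplicities. They all equal $1$ on $\bigcup_jf^{-1}(H_j)$, so c) holds. They are not all the same function, so $f\not\equiv g$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, {\it The number of integral points on arcs and ovals}, Duke Math. J. {\bf 59} (1989), 337--357.

\bibitem{CY} Z. Chen and Q. Yan, {\it Uniqueness theorem of meromorphic mappings into $\mathbb P^N(\C)$ sharing $2N+3$ hyperplanes regardless of multiplicities}, Internat. J. Math. {\bf 20} (2009), 717--726.

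\bibitem{CZ} P. Corvaja and U. Zannier, {\it Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. {\bf 17} (2008), 295--333.

\bibitem{DT} G. Dethloff and T. V. Tan, {\it Uniqueness theorems for meromorphic mappings with few hyperplanes}, Bull. Sci. Math. {\bf 133} (2009), 501--514.

\bibitem{Dr} S. J. Drouilhet, {\it A unicity theorem for meromorphic mappings between algebraic varieties}, Trans. Amer. Math. Soc. {\bf 265} (1981), 349--358.

\bibitem{F1} H. Fujimoto, {\it The uniqueness problem of meromorphic maps into the complex projective space}, Nagoya Math. J. {\bf 58} (1975), 1--23.

\bibitem{F2} H. Fujimoto, {\it Remarks to the uniqueness problem of meromorphic maps into $P^N(\C)$, IV}, Nagoya Math. J. {\bf 83} (1981), 153--181.

\bibitem{HKT} R. Halburd, R. Korhonen and K. Tohge, {\it Holomorphic curves with shift-invariant hyperplane preimages}, Trans. Amer. Math. Soc. {\bf 366} (2014), 4267--4298.

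\bibitem{Ha} W. K. Hayman, {\it Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{Ho} A. Horn, {\it A characterization of unions of linearly independent sets}, J. London Math. Soc. {\bf 30} (1955), 494--496.

\bibitem{Ne} R. Nevanlinna, {\it Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen}, Acta Math. {\bf 48} (1926), 367--391.

\bibitem{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, {\it The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. {\bf 20} (2008), 469--503.

\bibitem{Q} S. D. Quang, {\it A finiteness theorem for meromorphic mappings sharing few hyperplanes}, Kodai Math. J. {\bf 35} (2012), 463--484.

\bibitem{Sm} L. Smiley, {\it Geometric conditions for unicity of holomorphic curves}, Contemp. Math. {\bf 25} (1983), 149--154.

\bibitem{SL} P. Stevenhagen and H. W. Lenstra, Jr., {\it Chebotar\"ev and his density theorem}, Math. Intelligencer {\bf 18} (1996), no. 2, 26--37.

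\bibitem{TQ} D. D. Thai and S. D. Quang, {\it Uniqueness problem with truncated multiplicities of meromorphic mappings in several complex variables}, Internat. J. Math. {\bf 17} (2006), 1223--1257.

\bibitem{W} H. Whitney, {\it On the abstract properties of linear dependence}, Amer. J. Math. {\bf 57} (1935), 509--533.

\end{thebibliography}

\end{document}
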